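\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Bernstein--Nikolskii inequalities via the Poisson kernel]
{Bernstein--Nikolskii inequalities: \\ a short proof of the optimal dependence on the smoothness parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganzburg, Saucedo, and Tikhonov found the exact order, in terms of $s$, of the best constant in
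$\|f^{(s)}\|_q\le C\|f\|_p$, $0<p<q\le\infty$, for trigonometric polynomials and entire functions
of exponential type. We give a short proof of their results. The upper bounds for all $p$ and $q$,
on the circle and on the line, come from one pointwise estimate of $|f^{(s)}|^p$ by a Poisson
integral of $|f|^p$, which follows from subharmonicity and Cauchy's formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and Preliminaries}
We write $\norm{\cdot}_p$ and $\norm{\cdot}_p^*$ for the quasinorms of $L_p(\R)$ and
$L_p(-\pi,\pi)$, both taken with Lebesgue measure. The symbol $\TT_n$ stands for the complex
trigonometric polynomials of degree at most $n$, and $E_{\sigma,p}$ for the entire functions of
exponential type at most $\sigma>0$ that belong to $L_p(\R)$. Thus $\TT_n\subset E_{n,\infty}$.
The constants implied by $\lesssim$, $\gtrsim$, and $\asymp$ depend only on the parameters shown
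as subscripts.

The Poisson kernel of the half-plane is
\[
P_h(x):=\frac1\pi\,\frac{h}{h^2+x^2},\qquad h>0.
\]
It has integral $1$ and satisfies $P_a*P_b=P_{a+b}$. Convolutions are always taken over $\R$, and
$P_0*u:=u$.

We need two textbook facts from function theory.

\begin{itemize}
\item[(A)] Every $f\in E_{\sigma,p}$, $0<p\le\infty$, is bounded on $\R$ and satisfies
$|f(x+iy)|\le e^{\sigma|y|}\norm{f}_\infty$ (see \cite[Theorems 6.7.1 and 6.2.4]{B1954}).
For trigonometric polynomials we use only the obvious bound $O(e^{n|y|})$.

\item[(B)] If $F$ is holomorphic and bounded on the closed upper half-plane and $0<p<\infty$, then
\[
|F(x+it)|^p\le (P_t*|F|^p)(x),\qquad x\in\R,\quad t\ge0.
\]
This is the maximum principle: the left side minus the right side is a bounded subharmonic function
with zero boundary values (see \cite[Chs. I and II]{Ga1981}).
\end{itemize}

\subsection{Bernstein--Nikolskii Inequalities}
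For fixed $s$ and $0<p\le q\le\infty$, the classical estimates
\[
\|T^{(s)}\|_q^*\lesssim_{s,p,q} n^{s+1/p-1/q}\norm{T}_p^*,\qquad
\|f^{(s)}\|_q\lesssim_{s,p,q} \sigma^{s+1/p-1/q}\norm{f}_p
\]
hold for $T\in\TT_n$ and $f\in E_{\sigma,p}$. Their history is surveyed by Gorbachev \cite{Go2021}.
Bang and Huy \cite{BH2020} showed, in the Banach range and with power weights, that for $p<q$ the
second constant decays like a power of $s$. Ganzburg, Saucedo, and Tikhonov \cite{GST2024} then
determined the order of both constants for all $0<p<q\le\infty$.

The upper bounds in \cite{GST2024} are obtained in several stages. For $p\ge1$, derivatives of the
Dirichlet kernel are estimated by the Hardy--Littlewood theorem on monotone coefficients. For $p<1$,
the proof uses Eoff's identification of $E_{1,p}$ with a discrete Hardy space \cite{E1995}, the
atomic decomposition of that space \cite{BC1998}, and a transfer from the line to the circle. To
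reach $q<\infty$, it also needs Bernstein's inequality in $L_p$ with the sharp constant, due to
Arestov \cite{A1981} and to Rahman and Schmeisser \cite{RS1990}. Finally, a limit theorem from
\cite{GT2017} leads from polynomials back to entire functions.

The proof given here uses none of these tools and does not distinguish between $p<1$ and $p\ge1$.

\subsection{Main Results}
The next two statements are Theorems 1.1 and 1.2 of \cite{GST2024}, with the small addition that
the constants do not depend on $q$.

\begin{theorem}\label{T1.1}
Let $n,s\in\N$ and $0<p<q\le\infty$. Then
\[
\sup_{T\in\TT_n,\ \norm{T}_p^*=1}\|T^{(s)}\|_q^*\asymp_p n^s\left(1+(n/s)^{1/p-1/q}\right).
\]
\end{theorem}

\begin{theorem}\label{T1.2}
Let $s\in\N$, $\sigma>0$, and $0<p<q\le\infty$. Then
\[
\sup_{f\in E_{\sigma,p},\ \norm{f}_p=1}\|f^{(s)}\|_q\asymp_p \sigma^s(\sigma/s)^{1/p-1/q}.
\]
\end{theorem}

We also give a short proof of the remaining theorem of \cite{GST2024}, which concerns a special
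class of polynomials.

\begin{definition}\label{D1.3}
The class $\TT_{n,\mathrm c}$ consists of the polynomials $c_0+2\sum_{k=1}^nc_k\cos kx$ with
concave coefficients. This means that, with $c_{n+1}:=0$, the differences $c_k-c_{k+1}$,
$0\le k\le n$, are nonnegative and nondecreasing in $k$.
\end{definition}

\begin{theorem}\label{T1.4}
Let $n,s\in\N$. Then
\begin{equation}\label{E1.1}
\sup_{T\in\TT_{n,\mathrm c},\ \norm{T}_1^*=1}\|T^{(s)}\|_\infty^*
\asymp\left(n^s+\frac{n^{s+1}}{s+1}\right)\left(\frac1{\log(s+2)}+\frac1{\log(n+2)}\right).
\end{equation}
\end{theorem}

As in these theorems, $s$ is an integer throughout. Fractional derivatives, which are the subject of
a remark in \cite{GST2024}, are not considered.

The new ingredient is the following pointwise form of Bernstein's inequality.

\begin{proposition}\label{P1.5}
Let $f\in E_{\sigma,\infty}$, $s\in\N$, and $0<p<\infty$. Then
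\begin{equation}\label{E1.2}
|f^{(s)}(x)|^p\le 12\,(5\sigma^s)^p\,\bigl(P_{s/\sigma}*|f|^p\bigr)(x),\qquad x\in\R.
\end{equation}
\end{proposition}

Thus $|f^{(s)}(x)/\sigma^s|^p$ is controlled by an average of $|f|^p$ at the scale $s/\sigma$,
uniformly in $s$. This scale accounts for the factors $\sigma/s$ and $n/s$ in the theorems.

We have not seen \eqref{E1.2} in the literature, but its ingredients are classical. Estimating
functions of exponential type off the real axis by subharmonicity goes back to Plancherel and
P\'olya \cite{PP1937}, and Lemma \ref{L3.1} below is a pointwise version of their inequality. For
related bounds on point evaluations, see \cite{K1949} and \cite[Theorem 2.5]{HHT2026}.
Complex-analytic estimates of the first derivative for all $p>0$ can be found in
\cite{MN1980,L2014}. Cauchy's formula on a circle of radius $s/\sigma$ is the usual way to relate
Taylor coefficients to the type \cite[Ch. 2]{B1954}.

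The lower bounds follow the idea of \cite{GST2024}, which is to concentrate the spectrum near its
endpoint by modulating a Jackson-type kernel. We only shorten the computation. The use of a
Hardy-type inequality and of trapezoidal coefficients in Theorem \ref{T1.4} also comes from
\cite{GST2024}.

Sections \ref{S2} and \ref{S3} contain the lower and upper bounds in Theorems \ref{T1.1} and
\ref{T1.2}. Section \ref{S4} is needed only for Theorem \ref{T1.4}. The results are put together in
Section \ref{S5}.

\section{Lower Bounds in Theorems \ref{T1.1} and \ref{T1.2}}\label{S2}

One construction serves both the line and the circle.

\begin{lemma}\label{L2.1}
Let $s\in\N$ and $0<p<q\le\infty$. For every $\sigma>0$ and $n\in\N$, there are nonzero
$f\in E_{\sigma,p}$ and $T\in\TT_n$ such that
\[
\|f^{(s)}\|_q\gtrsim_p\sigma^s(\sigma/s)^{1/p-1/q}\norm{f}_p,\qquad
\|T^{(s)}\|_q^*\gtrsim_p n^s(1+n/s)^{1/p-1/q}\norm{T}_p^*.
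\]
\end{lemma}

\begin{proof}
Put $m:=\lceil 2/p\rceil$ and $a:=\sigma/(2ms)$. For a probability measure $\nu$ on $[0,a]$, let
\[
g(x):=e^{i\sigma x}\left(\int e^{-itx}\,d\nu(t)\right)^m=\int e^{i(\sigma-t)x}\,d\mu(t).
\]
Here $\mu$, the $m$th convolution power of $\nu$, is a probability measure on $[0,\sigma/(2s)]$.
In particular, $g\in E_{\sigma,\infty}$. Since $(1-1/(2s))^s\ge1/2$ and $\cos1>1/2$, we have
\begin{equation}\label{E2.1}
|g^{(s)}(x)|\ge\int(\sigma-t)^s\cos tx\,d\mu(t)\ge\frac{\sigma^s}{4},\qquad |x|\le s/\sigma.
\end{equation}

To obtain $f$, let $\nu$ be the uniform distribution on $[0,a]$ and set $f:=g$. As $mp\ge2$, we have
$|f(x)|^p\le\min\{1,2/(a|x|)\}^2$. Hence $\norm{f}_p^p\le 8/a\lesssim_p s/\sigma$, whereas
\eqref{E2.1} gives $\|f^{(s)}\|_q\ge\frac14\sigma^s(s/\sigma)^{1/q}$.

To obtain $T$, take $\sigma=n$ and $N:=\lfloor a\rfloor+1\gtrsim_p 1+n/s$. Let $\nu$ be the uniform
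distribution on $\{0,\dots,N-1\}$ and set $T:=g\in\TT_n$. Then
$|T(x)|^p\le\min\{1,\pi/(N|x|)\}^2$ on $[-\pi,\pi]$. Hence
$(\norm{T}_p^*)^p\le4\pi/N\lesssim_p(1+n/s)^{-1}$, whereas \eqref{E2.1} on the interval
$[0,(1+n/s)^{-1}]$ gives $\|T^{(s)}\|_q^*\ge\frac14n^s(1+n/s)^{-1/q}$.
\end{proof}

\section{Upper Bounds in Theorems \ref{T1.1} and \ref{T1.2}}\label{S3}

\subsection{The pointwise inequality}
We first bound $f$ at height $y$ by a Poisson integral at any height $h\ge|y|$. The freedom to take
$h$ larger than $|y|$ will let us treat all points of a circle in the same way, including those
close to the real axis.

\begin{lemma}\label{L3.1}
If $f\in E_{1,\infty}$ and $0<p<\infty$, then
\[
|f(x+iy)|^p\le e^{ph}\,(P_h*|f|^p)(x),\qquad x\in\R,\quad |y|\le h.
\]
\end{lemma}

\begin{proof}
Write $u_y(x):=|f(x+iy)|^p$. By (A), for each $y\in\R$ the two functions $F(z):=e^{iz}f(iy\pm z)$
are bounded in the upper half-plane. Hence (B) gives
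\[
u_{y\pm t}\le e^{pt}\,P_t*u_y,\qquad y\in\R,\quad t\ge0.
\]
Starting from the real axis, move down by $a:=(h-y)/2$ and then up by $b:=(h+y)/2$. Since $b-a=y$
and $a+b=h$, we obtain
\[
u_y\le e^{pb}\,P_b*u_{-a}\le e^{p(a+b)}\,P_b*P_a*u_0=e^{ph}\,P_h*u_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1.5}]
After a translation and a dilation, it suffices to estimate $f^{(s)}(0)$ when $\sigma=1$. Set
\[
M:=\bigl(12\,(P_s*|f|^p)(0)\bigr)^{1/p}.
\]
We have to show that $|f^{(s)}(0)|\le5M$.

Let $x+iy=se^{i\theta}$ and choose $h:=(s+|y|)/2$, so that $|y|\le h$ and $s/2\le h\le s$. For every
$t\in\R$,
\[
s^2+t^2\le s^2+2x^2+2(x-t)^2\le12\bigl(h^2+(x-t)^2\bigr),
\]
and therefore $P_h(x-t)\le12P_s(t)$. Lemma \ref{L3.1} now yields
\[
|f(se^{i\theta})|\le Me^h=Me^s\,e^{-s(1-|\sin\theta|)/2}.
\]
We insert this into Cauchy's formula. Using $s!\le e\sqrt s\,(s/e)^s$ and
$(1-\cos\varphi)/2\ge\varphi^2/\pi^2$ for $|\varphi|\le\pi$, we get
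\begin{align*}
|f^{(s)}(0)|&\le\frac{s!}{2\pi s^s}\int_0^{2\pi}|f(se^{i\theta})|\,d\theta
\le M\,\frac{e\sqrt s}{\pi}\int_{-\pi/2}^{\pi/2}e^{-s(1-\cos\varphi)/2}\,d\varphi\\
&\le M\,\frac{e\sqrt s}{\pi}\int_\R e^{-s\varphi^2/\pi^2}\,d\varphi=e\sqrt\pi\,M\le5M.\qedhere
\end{align*}
\end{proof}

\subsection{The norm inequalities}
It remains to take the integral and the supremum of \eqref{E1.2}.

\begin{corollary}\label{C3.2}
Let $n,s\in\N$, $\sigma>0$, $0<p<q\le\infty$, and $K:=5\cdot12^{1/p}$. Then
\begin{align}
\|f^{(s)}\|_q&\le K\sigma^s(\sigma/s)^{1/p-1/q}\norm{f}_p,&&f\in E_{\sigma,p},\label{E3.1}\\
\|T^{(s)}\|_q^*&\le Kn^s(1+n/s)^{1/p-1/q}\norm{T}_p^*,&&T\in\TT_n.\label{E3.2}
\end{align}
\end{corollary}

\begin{proof}
By (A), Proposition \ref{P1.5} applies to $f$. The kernel $P_h$ has integral $1$ and is bounded by
$1/h$, so \eqref{E1.2} gives
\[
\|f^{(s)}\|_p\le K\sigma^s\norm{f}_p,\qquad
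\|f^{(s)}\|_\infty\le K\sigma^s(\sigma/s)^{1/p}\norm{f}_p.
\]
Now \eqref{E3.1} follows from $\norm{g}_q\le\norm{g}_p^{p/q}\norm{g}_\infty^{1-p/q}$.

For $T$, use \eqref{E1.2} with $\sigma=n$. On $2\pi$-periodic functions, convolution with $P_h$ is
convolution over $[-\pi,\pi]$ with the positive kernel
\[
\sum_{k\in\Z}P_h(x+2\pi k)=\frac1{2\pi}\sum_{k\in\Z}e^{-h|k|}e^{ikx}\le1+\frac1h,
\]
which has integral $1$ over a period. The same argument, with $1+1/h$ in place of $1/h$, proves
\eqref{E3.2}.
\end{proof}

\section{Polynomials with Concave Coefficients}\label{S4}

In this section, $n,s\in\N$ are fixed and
\[
L:=\lceil n/(4s)\rceil,\qquad \Lambda:=1+\log(n/L).
\]
Then $1\le L\le n$ and $n/L\asymp\min\{n,s\}$, and we have
\begin{equation}\label{E4.1}
L\asymp1+n/s,\qquad \Lambda\asymp\log(2+\min\{n,s\}).
\end{equation}
The upper bound is obtained by comparing both norms with a single coefficient.

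\begin{lemma}\label{L4.1}
Every $T\in\TT_{n,\mathrm c}$ satisfies
$\|T^{(s)}\|_\infty^*\lesssim n^sL\Lambda^{-1}\norm{T}_1^*$.
\end{lemma}

\begin{proof}
Put $b_j:=c_{n+1-j}$ for $0\le j\le n+1$. This sequence is nondecreasing and concave with $b_0=0$,
so $b_j/j$ is nonincreasing. Consequently,
\[
b_L\min\{1,j/L\}\le b_j\le b_L(1+j/L).
\]
For $k=n+1-j$ we have $k^s\le n^s\rho^{j-1}$, where $\rho:=e^{-s/n}$. Since
$(1-\rho)^{-1}\le1+n/s\lesssim L$, it follows that
\[
\|T^{(s)}\|_\infty^*\le2\sum_{k=1}^nk^sc_k
\le2n^sb_L\sum_{j=1}^\infty\rho^{j-1}(1+j/L)\lesssim n^sLb_L.
\]
Next, Hardy's inequality \cite[Sect. 3.6]{D1970} states that
$\sum_{k\ge0}|a_k|/(k+1)\le\frac12\norm{Q}_1^*$ for every polynomial
$Q(x)=\sum_{k\ge0}a_ke^{ikx}$. For $Q(x)=e^{inx}T(x)$, it gives
\[
\norm{T}_1^*\ge2\sum_{j=1}^{n+1}\frac{b_j}{j}
\ge2b_L\left(1+\sum_{j=L+1}^{n+1}\frac1j\right)\gtrsim\Lambda b_L.
\]
The lemma follows from the last two displays.
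\end{proof}

This bound is attained, up to a constant, by a de la Vall\'ee Poussin kernel.

\begin{lemma}\label{L4.2}
The polynomial $T\in\TT_{n,\mathrm c}$ with coefficients $c_k:=\min\{n+1-k,L\}$ satisfies
$\norm{T}_1^*\lesssim L\Lambda$ and $\|T^{(s)}\|_\infty^*\ge n^sL^2/2$.
\end{lemma}

\begin{proof}
Writing $T$ as a difference of two multiples of Fej\'er kernels, we find
\[
T(x)=\frac{\sin^2\frac{(n+1)x}2-\sin^2\frac{(n+1-L)x}2}{\sin^2\frac x2}
=\frac{\sin\frac{(2n+2-L)x}2\,\sin\frac{Lx}2}{\sin^2\frac x2}.
\]
Thus $|T(x)|\lesssim\min\{n,1/x\}\min\{L,1/x\}$ on $(0,\pi]$. Integrating over $(0,1/n)$,
$(1/n,1/L)$, and $(1/L,\pi)$ gives the first estimate.

For the second one, evaluate $T^{(s)}$ at $0$ if $s$ is even and at $\pi/(2n)$ if $s$ is odd. As
$\sin(k\pi/(2n))\ge k/n$ for $1\le k\le n$, in both cases
\[
\|T^{(s)}\|_\infty^*\ge2n^s\sum_{k=1}^n(k/n)^{s+1}c_k
\ge2n^s\left(1-\frac1{4s}\right)^{s+1}\sum_{j=1}^Lj\ge\frac{n^sL^2}{2}.
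\]
Here we kept only the terms $k=n+1-j$ with $1\le j\le L$, for which $c_k=j$ and
$k/n\ge1-1/(4s)$.
\end{proof}

\section{Proofs of Theorems}\label{S5}

\begin{proof}[Proof of Theorems \ref{T1.1} and \ref{T1.2}]
Lemma \ref{L2.1} gives the lower bounds and Corollary \ref{C3.2} gives the upper bounds. For Theorem
\ref{T1.1}, note also that $(1+n/s)^\alpha\asymp_p1+(n/s)^\alpha$ when $0<\alpha\le1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.4}]
By Lemmas \ref{L4.1} and \ref{L4.2}, the left side of \eqref{E1.1} is comparable to $n^sL/\Lambda$.
By \eqref{E4.1}, so is the right side.
\end{proof}

\end{document}
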